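\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textnormal{(\roman*).}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Stability and instability for nonlinear velocity alignment]
{Stability, Instability and Propagation of Chaos for Flocking Models
with Nonlinear Velocity Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

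\begin{abstract}
We sharpen the mean-field estimates of Nguyen, Shvydkoy and Tan for flocking
with velocity coupling $|v|^{p-2}v$ and communication
$\phi(r)\asymp(1+r)^{-\alpha}$, $0\le\alpha<1$. For $2<p<3$ the stability
constant of the kinetic equation grows exactly linearly in time, in every
Wasserstein distance. For $p>3$, with $\sigma=\frac{p-3}{p-2-\alpha}$ and under
a mild condition on $\phi'$, we replace the factor $\exp(Ct^{(1+\alpha)\sigma/2})$
in the stability and propagation-of-chaos estimates by $\exp(Ct^{\alpha\sigma})$,
and by a power of $t$ if $\alpha=0$. We then show that polynomial stability is
false in general. For every $p>3$ and $d\ge2$ the stability constant can grow
as fast as $\exp(ct^{\alpha\sigma/2})$, even for $\phi=(1+r)^{-\alpha}$ with small
$\alpha>0$. For the stochastic model we improve the mean-square rate
$N^{-e^{-Ct}}$ to the optimal $N^{-1}$, with no additional hypothesis.
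\end{abstract}
\maketitle

\section{Introduction}

In the Cucker--Smale model \cite{CS}, each agent steers toward the velocities of
the others. Ha, Ha and Kim \cite{HHK} proposed a version in which the response
to a velocity difference is nonlinear:
\begin{equation}\label{NVA}
 \dot x_i=v_i,\qquad
 \dot v_i=\frac1N\sum_{j=1}^N\phi(x_j-x_i)A(v_j-v_i),\qquad A(v)=|v|^{p-2}v.
\end{equation}
Here $x_i,v_i\in\R^d$. The communication protocol $\phi(x)=\phi(|x|)$ is
Lipschitz, non-increasing and fat-tailed:
\begin{equation}\label{fat}
 \phi(r)\asymp(1+r)^{-\alpha},\qquad\alpha\in[0,1).
\end{equation}
As $N\to\infty$ one obtains the kinetic equation
\begin{equation}\label{VE}
 \partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot(\mu F(\mu))=0,\qquad
 F(\mu)(x,v)=\int\phi(y-x)A(w-v)\dd\mu(y,w).
\end{equation}
This paper concerns the growth in time of the error in this approximation.

The linear case $p=2$ is well understood. Ha and Liu \cite{HL} proved the
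mean-field limit, and Nguyen and Shvydkoy \cite{NS} obtained propagation of
chaos with an error linear in time. Once the center of mass is removed, both
stability and propagation of chaos hold uniformly in time; see Ha, Kim and
Zhang \cite{HKZ} and Gerber and Vaes \cite{GV}.

For $p>2$ alignment is only algebraic, and for $p\ge3$ the flock may spread
\cite{BT}. The closest work to ours is that of Nguyen, Shvydkoy and Tan
\cite{NST}. They bound the Wasserstein-$1$ stability constant of \eqref{VE} by
$t\log t$ when $2<p<3$. When $p>3$, their stability and propagation-of-chaos
estimates grow like $\exp(Ct^{(1+\alpha)\sigma/2})$. Here and below
\begin{equation}\label{exponents}
 \sigma:=\frac{p-3}{p-2-\alpha},\qquad\gamma:=\alpha\sigma\qquad(p>3).
\end{equation}
The later mean-field results of Carrillo, Choi and Tadmor \cite{CCT} are uniform
in time for $p=2$ and hold on finite intervals for general $p$.

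Galilean invariance forces the stability constant to grow at least linearly. It
is natural to ask whether the growth is linear, or at least polynomial, for all
$p$. We prove that it is linear for $2<p<3$. For $p>3$ we lower the exponent
from $(1+\alpha)\sigma/2$ to $\gamma$, assuming that
\begin{equation}\label{reg}
 |\phi'|\le g\quad\text{a.e., for some bounded, non-increasing }g\in L^1(0,\infty).
\end{equation}
This holds for the usual protocols $(1+r)^{-\alpha}$ and $(1+r^2)^{-\alpha/2}$.
The gain comes from the fact that two agents with a large relative velocity
cannot stay close for long. We then answer the question in the negative: growth
like $\exp(ct^{\gamma/2})$ does occur. In our example two streams of light agents
pass alternately by one given agent at a very late time, and each passage
amplifies a perturbation of that agent.

For the model with strength-dependent noise, \cite{NST} gives the mean-square
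rate $N^{-e^{-Ct}}$. A loss of this kind comes from truncating the velocities, as
in Bolley, Ca\~nizo and Carrillo \cite{BCC}; see also \cite{HW}. We remove it by
combining a stopping time, as in Vaes \cite{V}, with a separate integrating
factor for each agent.

Section~\ref{sec:prelim} contains the auxiliary lemmas and the main results.
Sections~\ref{sec:stab} and~\ref{sec:chaos} treat stability and propagation of
chaos, Section~\ref{sec:inst} the counterexample, and Section~\ref{sec:stoch} the
stochastic model. The lemmas are proved in Section~\ref{sec:aux}.

\subsection*{Notations}
We fix a closed ball $B_R\subset\R^{2d}$ centered at the origin. In the
deterministic results, positive constants $c,C$ depend only on $d,p,\phi,R$. We
write $a\asymp b$ for $ca\le b\le Ca$, and $\jb t=\sqrt{1+t^2}$. The closed unit
disc in $\R^2$ is $\D$.

\section{Preliminaries and Statement of Main Results}\label{sec:prelim}

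\subsection{Wasserstein distance and characteristics}
Let $\cW_q$, $1\le q\le\infty$, be the Wasserstein distance. For
$\mu_0\in\cP(B_R)$, equation \eqref{VE} has a unique solution, which depends
continuously on $\mu_0$ \cite[Theorems 2.6 and 2.7]{NST}. It is the push-forward
of $\mu_0$ by the flow $\Phi_t^\mu=(X,V)$ of $\dot X=V$, $\dot V=F(\mu_t)(X,V)$.
The mean velocity is conserved. A finitely supported measure evolves by
\eqref{NVA}, with the masses of its atoms in place of $1/N$. We define
\[
 L_q(t):=\sup_{s\le t}\ \sup_{\mu_0\ne\nu_0\in\cP(B_R)}
 \frac{\cW_q(\mu_s,\nu_s)}{\cW_q(\mu_0,\nu_0)},\qquad
 L_*(t):=\sup_{s\le t}\ \sup_{\mu_0\in\cP(B_R)}
 \operatorname{Lip}\big(\Phi_s^\mu|_{B_R}\big).
\]

\subsection{Flocking and alignment}
We use the following result of Black and Tan \cite{BT}, in the kinetic form of
\cite[Theorem 3.3]{NST}.

\begin{theorem}\label{thm:flock}
Assume \eqref{fat} and let $\mu_0\in\cP(B_R)$. Any two characteristics issued
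from $B_R$ satisfy $|V-V'|\le\cU(t)$ at time $t$, where
\begin{enumerate}
\item if $2<p<3$, then $\cU(t)=C\jb t^{-1/(p-2)}$, and moreover $|X-X'|\le C$;
\item if $p>3$, then $\cU(t)=C\jb t^{\sigma-1}$.
\end{enumerate}
\end{theorem}

For $p>3$, \eqref{exponents} gives
\begin{equation}\label{powers}
 \cU^{p-2}\asymp\jb t^{\gamma-1},\qquad\cU^{p-3}\asymp\jb t^{-(1-\alpha)\sigma}.
\end{equation}

\subsection{Key auxiliary lemmas}
For $p>2$ the linearized alignment operator has matrix coefficients. The first
lemma is a substitute for the maximum principle. For a function $\eta(\omega)$ we
write $\eta'=\eta(\omega')$, and $\dd\pi'=\dd\pi(\omega')$.

\begin{lemma}\label{lem:consensus}
Let $(\Omega,\pi)$ be a probability space. Let
$Q(t,\omega,\omega')=Q(t,\omega',\omega)$ be bounded measurable symmetric matrices
with $\Lambda^{-1}\mathsf d\,I\le Q\le\Lambda\mathsf d\,I$, where
$\mathsf d(t,\cdot,\cdot)$ is a pseudometric for each $t$. Then solutions of
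$\dot\eta=\int Q(\eta'-\eta)\dd\pi'$ satisfy
\[
 \|\eta(t)\|_{L^q(\pi)}\le C(\Lambda)\|\eta(s)\|_{L^q(\pi)},
 \qquad t\ge s,\quad 1\le q\le\infty.
\]
\end{lemma}

The second lemma is an elementary estimate in the spirit of Morawetz \cite{M}.

\begin{lemma}\label{lem:transit}
Let $g\ge0$ be bounded, non-increasing and integrable on $[0,\infty)$. If $I$ is a
compact interval and $x\in C^2(I;\R^d)$, then
\[
 \int_Ig(|x|)|\dot x|^2\dd t\le
 d\,\|g\|_{L^1}\Big(2\sup_I|\dot x|+\int_I|\ddot x|\dd t\Big).
\]
\end{lemma}

The third lemma says that characteristics leaving one point can meet again,
robustly and from two different directions.

\begin{lemma}\label{lem:cross}
Let $p>3$, $d=2$ and $\phi\equiv1$. There is a solution consisting of three atoms,
which start at $x=0$ with velocities in $\D$, with the following property. Denote
by $(X_t(a),V_t(a))$ its characteristic issued from $(0,a)$. There exist $T>0$,
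$b\in\D$ and continuous maps $a_1,a_2:[-1,1]^2\to\D$ such that
\begin{enumerate}
\item no atom is located at $X_T(b)$ at time $T$;
\item $y_l\,\big(X_T(a_\iota(y))-X_T(b)\big)\cdot e_l>0$ whenever $y_l=\pm1$, for
$\iota,l\in\{1,2\}$;
\item the vectors $W_\iota(y)=V_T(a_\iota(y))-V_T(b)$ satisfy
$W_\iota(y)\cdot e_1>0$ and $\det(W_1(y),W_2(\bar y))\ne0$ for all $y,\bar y$.
\end{enumerate}
\end{lemma}

\subsection{Statement of main results}

\begin{theorem}[Stability]\label{thm:stab}
Assume \eqref{fat}, and let $1\le q\le\infty$ and $t\ge0$.
\begin{enumerate}
\item If $2<p<3$, then $\jb t\le L_q(t)\le C\jb t$. If $\mu_0,\nu_0\in\cP(B_R)$ have
the same mean velocity, then
\begin{equation}\label{holder}
 \sup_{t\ge0}\cW_q(\mu_t,\nu_t)\le C\,\cW_q(\mu_0,\nu_0)^{3-p},
\end{equation}
and the exponent $3-p$ cannot be increased.
\item If $p>3$ and \eqref{reg} holds, then
\[
 L_q(t)\le\mathcal G(t):=
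 \begin{cases}C\jb t^{C},&\alpha=0,\\ Ce^{C\jb t^\gamma},&0<\alpha<1.\end{cases}
\]
For $\alpha>0$ we also have $L_*(t)\le Ce^{C\jb t^{\gamma/2}}$.
\end{enumerate}
\end{theorem}

Let $f_t$ solve \eqref{VE} with $f_0\in\cP(B_R)$; no density is required. Let
$f_t^{(k)}$ be the law of the first $k$ agents of \eqref{NVA} with initial law
$f_0^{\otimes N}$. We write $\tilde f_t^{(k)}$ for their law after subtracting the
mean position and velocity of the $N$ agents, and $\tilde f_t$ for the translate of
$f_t$ with mean zero.

\begin{theorem}[Propagation of chaos]\label{thm:chaos}
Assume \eqref{fat}, and let $1\le k\le N$ and $t\ge0$.
\begin{enumerate}
\item If $2<p<3$, then
\begin{equation}\label{centered}
 \sup_{t\ge0}\cW_2\big(\tilde f_t^{(k)},\tilde f_t^{\otimes k}\big)
 \le C\sqrt k\,N^{-(3-p)/2}.
\end{equation}
Without recentering, if $\varsigma^2$ is the velocity variance of $f_0$, then
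\begin{equation}\label{twosided}
 \sqrt k\Big(\frac{\varsigma t}{\sqrt N}-C\Big)\le
 \cW_2\big(f_t^{(k)},f_t^{\otimes k}\big)\le Ct\sqrt{\frac kN}.
\end{equation}
\item If $p>3$ and \eqref{reg} holds, then
$\cW_2\big(f_t^{(k)},f_t^{\otimes k}\big)\le\mathcal G(t)\sqrt{k/N}$.
\end{enumerate}
\end{theorem}

The upper bound in \eqref{twosided} is due to \cite{NST}. It is stated there with
$\min\{1,t/\sqrt N\}$ in place of $t/\sqrt N$. Our lower bound shows that linear
growth is sharp and that the minimum with $1$ requires recentering.

\begin{theorem}[Failure of polynomial stability]\label{thm:inst}
Let $p>3$, $d\ge2$ and $1\le q\le\infty$. There is $\alpha_0(p)\in(0,1)$ such that,
for $\phi(r)=(1+r)^{-\alpha}$ with $0<\alpha\le\alpha_0$,
\begin{equation}\label{lower}
 L_q(t)\ge L_*(t)\ge e^{ct^{\gamma/2}}
\end{equation}
for all large $t$. For every $\alpha\in(0,1)$ there is a protocol satisfying
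\eqref{fat} and $|\phi'(r)|\le C(1+r)^{-1-\alpha}$ for which \eqref{lower} holds along
a sequence $t\to\infty$.
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\caption{Growth of the stability constant. The last entry refers to the
protocols of Theorem~\ref{thm:inst}.}\label{table}
\begin{tabular}{lccc}\hline
 &$2<p<3$&$p>3$, $\alpha=0$&$p>3$, $\alpha>0$\\ \hline
Upper bound in \cite{NST}&$t\log t$&$\exp(Ct^{\sigma/2})$&$\exp(Ct^{(1+\alpha)\sigma/2})$\\
Upper bound here&$t$&$t^C$&$\exp(Ct^{\alpha\sigma})$\\
Lower bound here&$t$&$t$&$\exp(ct^{\alpha\sigma/2})$\\ \hline
\end{tabular}
\end{table}

Table~\ref{table} compares the bounds. For $p>3$ and $\alpha>0$, the exponent
$\gamma/2$ is exact for the characteristic flow. For $L_q$ we determine the exponent
only up to a factor of two. The lower bound \eqref{lower} concerns stability, and we
do not prove an analogue for propagation of chaos or for $d=1$. We do not improve
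the deterministic estimates of \cite{NST} at $p=3$.

Our last result concerns the system on $\T^d\times\R^d$
\begin{equation}\label{SNVA}
 \mathrm dx_i=v_i\dd t,\qquad
 \mathrm dv_i=\frac1N\sum_j\phi(x_j-x_i)A(v_j-v_i)\dd t+\sqrt{2h(s_i)}\dd W_i,
\end{equation}
where $s_i=\frac1N\sum_j\phi(x_j-x_i)$ and the $W_i$ are independent Brownian
motions. Here $\phi\ge0$ is even and Lipschitz with $\phi(0)>0$, and $h$ is Lipschitz
and positive on $(0,\infty)$. The limit equation is
\begin{equation}\label{FPE}
 \partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF(f))=h(\phi*\rho)\Delta_vf,
 \qquad\rho=\int f\dd v.
\end{equation}
As in \cite{NST}, a solution $f$ is understood to be the law of its stochastic
characteristics \eqref{SDE}.

\begin{theorem}[Stochastic mean-field limit]\label{thm:stoch}
Let $p\ge2$, and let $f$ solve \eqref{FPE} on $[0,T]$ with
\begin{equation}\label{hyp}
 \inf_{t\le T,\ x\in\T^d}\phi*\rho>0,\qquad
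 \sup_{t\le T}\int e^{c_0|v|^{p-1}}\dd f_t<\infty\quad\text{for some }c_0>0.
\end{equation}
Start \eqref{SNVA} from $f_0^{\otimes N}$. Then, for $t\le T$, $k\le N$ and Lipschitz
$\varphi$,
\[
 \E\Big|\frac1N\sum_i\varphi(x_i,v_i)-\int\varphi\dd f_t\Big|^2
 \le\frac{C\operatorname{Lip}(\varphi)^2}N,\qquad
 \cW_2^2\big(f_t^{(k)},f_t^{\otimes k}\big)\le\frac{Ck}N,
\]
where $C$ depends only on $d,p,\phi,h,T$ and the bounds in \eqref{hyp}.
\end{theorem}

These are the hypotheses of \cite[Theorem 2.9]{NST}. The first rate is optimal,
since at $t=0$ the left side equals $\operatorname{Var}_{f_0}(\varphi)/N$.

\section{Stability for the Deterministic Model}\label{sec:stab}

\subsection{Comparison of characteristics}
Consider two solutions with data in $\cP(B_R)$. Let $(X,V)$ and $(\bar X,\bar V)$ be
families of their respective characteristics, issued from $B_R$ and indexed
measurably by a probability space $(\Omega,\pi)$. Put
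\[
 \xi=X-\bar X,\qquad\eta=V-\bar V,\qquad x=X'-X,\qquad w=V'-V,
\]
and define $\bar x,\bar w$ likewise. Define the residual $\mathsf r$ by
\begin{equation}\label{diff}
 \dot\xi=\eta,\qquad
 \dot\eta=\int\big[\phi(x)A(w)-\phi(\bar x)A(\bar w)\big]\dd\pi'+\mathsf r.
\end{equation}
Write $\|\cdot\|$ for the norm of $L^q(\pi)$, and set
$\eps(t)=\|\xi(0)\|+\|\eta(0)\|+\int_0^t\|\mathsf r\|\dd s$.

\begin{proposition}\label{prop}
If $2<p<3$, then $\|\eta(t)\|\le C\eps(t)$. If $p>3$ and \eqref{reg} holds, then
$\|\xi(t)\|+\|\eta(t)\|\le\mathcal G(t)\eps(t)$.
\end{proposition}

\begin{proof}
Let $2<p<3$. The bracket in \eqref{diff} equals
$Q(\eta'-\eta)+(\phi(x)-\phi(\bar x))A(w)$, where
\[
 Q=\phi(\bar x)\int_0^1DA\big(\bar w+\theta(w-\bar w)\big)\dd\theta.
\]
We have $|w|^{p-2}I\le DA(w)\le(p-1)|w|^{p-2}I$, and $\phi(\bar x)\asymp1$ by
Theorem~\ref{thm:flock}. Hence $Q$ is comparable to $\mathsf d\,I$ with
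$\mathsf d=(|w|+|\bar w|)^{p-2}$. This is a pseudometric because $0<p-2<1$.
Lemma~\ref{lem:consensus} and Duhamel's formula give
\[
 \|\eta(t)\|\le C\eps(t)+C\int_0^t\cU^{p-1}\|\xi\|\dd s
 \le C\eps(t)+C\int_0^ts\,\cU(s)^{p-1}\sup_{[0,s]}\|\eta\|\dd s.
\]
The function $\jb s\cU^{p-1}$ is integrable since $\frac{p-1}{p-2}>2$.
Gr\"onwall's inequality proves the first claim.

Let $p>3$. If $|x|\le|\bar x|$, write the bracket as
\begin{equation}\label{split}
 (\phi(x)-\phi(\bar x))A(w)+\phi(\bar x)\big(A(w)-A(\bar w)\big).
\end{equation}
Otherwise use $A(\bar w)$ in the first term and $\phi(x)$ in the second. In both
cases the first term is bounded by $K|x-\bar x|$, where
\[
 K:=g(|x|)|w|^{p-1}+g(|\bar x|)|\bar w|^{p-1}.
\]
The second term is bounded by $C\lambda|w-\bar w|$, where $\lambda:=\cU^{p-2}$.

Fix $t_0\ge0$ and put $\lambda_0=\lambda(t_0)$ and $I=[t_0,t_0+\theta/\lambda_0]$, with
$\theta\le1$. All accelerations are at most $\phi(0)\cU^{p-1}$, so
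$\int_I(|\dot w|+|\dot{\bar w}|)\le C\cU(t_0)$. By Lemma~\ref{lem:transit},
$\int_IK\dd t\le C\lambda_0$ for \emph{every} pair $(\omega,\omega')$. Therefore
$\xi^*=\sup_I|\xi|$ and $\eta^*=\sup_I|\eta|$ satisfy
\[
 \lambda_0\|\xi^*\|\le\lambda_0\|\xi(t_0)\|+\theta\|\eta^*\|,\qquad
 \|\eta^*\|\le\|\eta(t_0)\|+C\lambda_0\|\xi^*\|+C\theta\|\eta^*\|+\int_I\|\mathsf r\|.
\]
Fix $\theta$ small enough to absorb $\|\eta^*\|$. Then
$\mathcal E=\lambda\|\xi\|+\|\eta\|$ obeys
\[
 \sup_I\mathcal E\le C\Big(\mathcal E(t_0)+\int_I\|\mathsf r\|\Big).
\]
By \eqref{powers}, $|I|\le C\jb{t_0}$, and so $\int_I\lambda\ge c$. Thus $[0,t]$ is
covered by at most $1+C\int_0^t\jb s^{\gamma-1}\dd s$ consecutive intervals of this
kind. Iterating, and using $1/\lambda\le C\jb t$, we obtain the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $\pi$ be an optimal coupling of $\mu_0$ and $\nu_0$ on $\Omega=B_R\times B_R$.
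Then $\mathsf r=0$ and $\eps\le2\cW_q(\mu_0,\nu_0)$, so Proposition~\ref{prop} gives both
upper bounds on $L_q$. Two Dirac masses with the same position and different
velocities show that $L_q(t)\ge\jb t$.

If $2<p<3$ and the mean velocities agree, then also $|\eta|\le2\cU$. Estimate
\eqref{holder} follows from
\begin{equation}\label{interp}
 \int_0^\infty\min\{\eps,t^{-1/(p-2)}\}\dd t=C\eps^{3-p}.
\end{equation}
For sharpness, compare $\delta_{(0,0)}$ with
$\frac12(\delta_{(0,\eps e_1)}+\delta_{(0,-\eps e_1)})$. The relative speed $w$ of the two
atoms satisfies $\dot w\ge-\phi(0)w^{p-1}$. So $w\ge\eps$ for a time $c\eps^{2-p}$, and
the atoms separate by $c\eps^{3-p}$.

It remains to bound $L_*$ for $p>3$ and $\alpha>0$. Let $I=[t,2t]$ with $t\ge1$, put
$\cU=\cU(t)$, and let $J$ be the supremum of $\int_I|\dot V|$ over characteristics
issued from $B_R$. Since $\phi\le\phi(r)+\phi\mathbf 1_{[0,r]}$,
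Lemma~\ref{lem:transit} gives
\[
 J\le Cr^{-\alpha}t\,\cU^{p-1}+Cr^{1-\alpha}\cU^{p-3}(\cU+J).
\]
Take $r=ct^\sigma$ with $c$ small. By \eqref{powers}, $J\le C\cU$.

Now compare two characteristics of the same solution, so that $x=X'-X$ and
$\bar x=X'-\bar X$, with $(X',V')$ integrated against $\mu_0$. Then $w-\bar w=-\eta$.
Since $A$ is monotone, the second term in \eqref{split} has nonpositive scalar
product with $\eta$. Hence $\frac{\mathrm d}{\mathrm dt}|\eta|\le\bar K|\xi|$ with
$\bar K=\int K\dd\mu_0$. Lemma~\ref{lem:transit} and the bound on $J$ give
$\int_I\bar K\le Ct^{\gamma-1}$. So $t^{\gamma/2-1}|\xi|+|\eta|$ grows on $I$ by at most
the factor
\[
 \exp\int_I\big(t^{\gamma/2-1}+t^{1-\gamma/2}\bar K(s)\big)\dd s\le e^{Ct^{\gamma/2}}.
\]
Multiplying over dyadic intervals completes the proof.\qed

\section{Propagation of Chaos for the Deterministic Model}\label{sec:chaos}

We prove Theorem~\ref{thm:chaos} with the coupling used in \cite{NS,NST}. Let
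$(\bar x_i,\bar v_i)$ be the characteristic of $f$ that starts from the same random
point as $(x_i,v_i)$. These characteristics are independent with law $f_t$. Apply
Proposition~\ref{prop} to each realization, with $q=2$ and $\pi$ uniform on
$\{1,\dots,N\}$. The residual is
\begin{equation}\label{residual}
 \mathsf r_i=\frac1N\sum_j\phi(\bar x_j-\bar x_i)A(\bar v_j-\bar v_i)
 -F(f_t)(\bar x_i,\bar v_i).
\end{equation}
Given $(\bar x_i,\bar v_i)$, the summands with $j\ne i$ are independent with mean
$F(f_t)(\bar x_i,\bar v_i)$. Hence $\E|\mathsf r_i|^2\le C\cU^{2(p-1)}/N$, and
\[
 \big(\E\,\eps(t)^2\big)^{1/2}\le CN^{-1/2}\int_0^t\cU^{p-1}\dd s.
\]
By exchangeability,
$\cW_2^2(f_t^{(k)},f_t^{\otimes k})\le k\,\E(\|\xi\|^2+\|\eta\|^2)$. This proves (ii).
For $2<p<3$ it gives $\E|\eta_i|^2\le C/N$ and the upper bound in \eqref{twosided}.

Let $2<p<3$. Denote by $(x_c,v_c)$ the mean of the $N$ agents and by
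$(\bar x_c,\bar v_c)$ the mean of $f_t$. Then $v_c-\bar v_c$ is constant in time,
with mean square $\varsigma^2/N$. The difference $(v_i-v_c)-(\bar v_i-\bar v_c)$ is
therefore bounded in $L^2(\mathbb P)$ by $C\min\{N^{-1/2},\cU(t)\}$. It is the time
derivative of the corresponding difference of positions, which is initially
$O(N^{-1/2})$ in $L^2(\mathbb P)$. Now \eqref{interp} gives \eqref{centered}.

Finally, Theorem~\ref{thm:flock} shows that
$x_i-\bar x_c=t(v_c-\bar v_c)+O(1)$, whereas $|x-\bar x_c|\le C$ on the support of
$f_t$. Compare the root mean square distances of the $k$ positions from
$(\bar x_c,\dots,\bar x_c)$ under the two laws. This gives the lower bound in
\eqref{twosided}.\qed

\section{Failure of Polynomial Stability}\label{sec:inst}

In this section we prove Theorem~\ref{thm:inst}.

\subsection{Reductions and scaling}
We first check that $L_*\le L_q$. Let $\mu_0$ be finitely supported, let $z$ not be
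an atom, and let $\bar z$ be close to $z$. The measures
$(1-\theta)\mu_0+\theta\delta_z$ and $(1-\theta)\mu_0+\theta\delta_{\bar z}$ are at
distance at most $\theta^{1/q}|z-\bar z|$. As $\theta\to0$, the distance at time $s$
from the new atom of the first solution to the support of the second tends to
$|\Phi_s^\mu(z)-\Phi_s^\mu(\bar z)|$. This quantity is thus at most
$L_q(s)|z-\bar z|$. Convexity of $B_R$ and approximation of general $\mu_0$ give
$L_*\le L_q$.

Planar solutions embed in $\R^d$, so we take $d=2$. Suppose that
$\phi\in C^1(0,\infty)$ satisfies \eqref{fat} with $\alpha>0$, and that
$|\phi'|\le C(1+r)^{-1-\alpha}$. We will find $\delta=\delta(p)>0$ such that
\eqref{lower} holds at a time $t_r\asymp r^{1/\sigma}$ whenever $r$ is large and
\begin{equation}\label{flat}
 \int_0^r\phi\le(1+\delta)\,r\phi(r).
\end{equation}
The time $t_r$ will be continuous in $r$.

This implies the theorem. For $(1+r)^{-\alpha}$, condition \eqref{flat} holds for all
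$r$ if $\frac1{1-\alpha}\le1+\delta$. For general $\alpha$, choose a sufficiently
sparse sequence $r_j\to\infty$. Modify $(1+r)^{-\alpha}$ smoothly and monotonically
on $[r_j/2,2Mr_j]$ so that it equals $(1+r_j)^{-\alpha}$ on $[r_j,Mr_j]$. The bounds
on $\phi$ and $\phi'$ persist, with constants depending on $M$. At $r=Mr_j$ we have
$\int_0^r\phi\le(1+C_\alpha/M)r\phi(r)$ for large $j$, so it suffices to fix $M$ large.

Let $T$ be given by Lemma~\ref{lem:cross}, and put
\[
 \eps=\frac{2T}r,\qquad B=\frac1{\phi(r)}\asymp\eps^{-\alpha},\qquad
 \psi(x)=B\phi(x/\eps),\qquad\omega=(\eps B)^{1/(p-3)}.
\]
If $(x_i,v_i)$ solves the system with protocol $\psi$, then
$(\eps^{-1}x_i(\eps\omega t),\omega v_i(\eps\omega t))$ solves it with protocol $\phi$.
Since $\omega\to0$, data in $\{0\}\times\D$ are mapped into the interior of $B_R$. The
time $T$ corresponds to
\begin{equation}\label{tr}
 t_r=\frac T{\eps\omega}\asymp r^{1/\sigma},\qquad\text{and}\qquad B\asymp t_r^\gamma.
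\end{equation}
From now on we work with $\psi$ on $[0,T]$. We have
\begin{equation}\label{psi}
 \psi(x)\le C(\eps+|x|)^{-\alpha},\qquad|\nabla\psi(x)|\le C(\eps+|x|)^{-1-\alpha}.
\end{equation}
By \eqref{flat}, the function $\chi=(\psi-1)\mathbf 1_{[0,2T]}$ is nonnegative and
non-increasing, with $\|\chi\|_{L^1}\le2T\delta$.

\subsection{Aiming two streams at one agent}
Take the initial data of the three atoms in Lemma~\ref{lem:cross}, with their
masses multiplied by $1-\delta$. Add $n$ light atoms of mass $\delta/n$. The $k$-th
starts from $(0,a_{\iota(k)}(y^k))$, where $y^k\in[-1,1]^2$, and $\iota(k)$ is $1$ for
odd $k$ and $2$ for even $k$. The \emph{target} $(x_*,v_*)$ is the characteristic of
this system issued from $(0,b)$.

All velocities stay in $\D$, so all distances are at most $2T$. Let $J$ be the
maximum of $\int_0^T|\dot v|$ over the atoms and the target. For any two of these
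trajectories, Lemma~\ref{lem:transit} gives
\[
 \int_0^T\chi(|x_j-x_i|)\,|v_j-v_i|^{p-1}\dd t\le C_p\delta(1+J).
\]
Hence $J\le C_p+C_p\delta(1+J)$, and $J\le C_p$ for small $\delta$. Thus every
trajectory solves the equation with $\phi\equiv1$ and only the three original atoms,
up to an error $C_p\delta$ in $L^1(0,T)$. By Gr\"onwall's inequality, it is within
$C_p\delta$ of the corresponding trajectory of Lemma~\ref{lem:cross}. This is uniform
in $n$, $r$ and the $y^k$.

Write $(d_j,w_j)=(x_j-x_*,v_j-v_*)$. By compactness we can fix $\delta,\ell,c_*>0$,
depending only on $p$, so that the following hold for $t,\bar t\in[T-\ell,T]$. The
three original atoms are at distance at least $c_*$ from the target. The light
atoms satisfy $y_l^k\,d_k(t)\cdot e_l\ge c_*$ when $y_l^k=\pm1$, and
\begin{equation}\label{margin}
 w_k(t)\cdot e_1\ge c_*,\qquad|\det(w_k(t),w_{k+1}(\bar t))|\ge c_*.
\end{equation}

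Divide $[T-\ell,T]$ into consecutive intervals $I_k$ of length $\tau=\ell/n$, with
midpoints $t_k$. For $\eps<c_*$, each component of the continuous map
$(y^k)_k\mapsto(d_k(t_k)-\eps e_2)_k$ has opposite signs on the corresponding pair of
faces of $[-1,1]^{2n}$. By the Poincar\'e--Miranda theorem this map has a zero, which
we fix. Together with \eqref{margin}, this gives
\begin{equation}\label{aim}
 d_k(t_k)=\eps e_2,\qquad|d_k(t)|\ge c_*|t-t_k|\quad\text{on }[T-\ell,T].
\end{equation}

\subsection{Amplification}
The target meets no atom during $[T-\ell,T]$. So the flow $\Psi$ from time $T-\ell$
to time $T$ is $C^1$ near the target. Its linearization is
$\ddot\xi=\mathbf M\xi-\mathbf D\dot\xi$, where, summing over all atoms with their
masses $m_j$,
\[
 \mathbf M=-\sum_jm_jA(w_j)\otimes\nabla\psi(d_j),\qquad
 \mathbf D=\sum_jm_j\psi(d_j)DA(w_j).
\]
Fix a large $\lambda$ and take $n=\lfloor\sqrt{\delta\ell B/\lambda}\rfloor$. Then
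$\tau\delta B/n\to\lambda$ and $\eps/\tau\to0$. Below, $o(1)$ refers to $r\to\infty$
with $\lambda$ fixed, and is uniform in $k$.

Let $I_k'=\{|t-t_k|\le\sqrt{\eps\tau}\}$. The sets $I_k-t_j$, $1\le j\le n$, do not
overlap. Hence \eqref{psi} and \eqref{aim} give
\[
 \int_{I_k}|\mathbf D|\dd t\le C\tau+\frac Cn\int_{-\ell}^\ell|t|^{-\alpha}\dd t=o(1).
\]
In the same way, apart from the $k$-th light atom on $I_k'$, the contributions to
$\tau\int_{I_k}|\mathbf M|\dd t$ total at most
\[
 C\tau^2+\frac{C\tau}n(\eps\tau)^{-\alpha/2}
 \le C\tau^2+C\lambda(\eps/\tau)^{\alpha/2}=o(1).
\]
For the remaining term put $t=t_k+\eps s$ and $W_k=w_k(t_k)$. Since
$|\dot w_k|\le CB$ and $\eps B\to0$, we have $w_k=W_k+o(1)$ and
$d_k/\eps=e_2+sW_k+o(1)$, locally uniformly in $s$. Also
$|\nabla\phi(d_k/\eps)|\le C(1+|s|)^{-1-\alpha}$ by \eqref{aim}. It follows that
$\tau\int_{I_k'}|\mathbf M|\le C\lambda$ and
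\[
 \tau\int_{I_k'}\mathbf M\dd t
 =-\lambda A(W_k)\otimes\int_\R\nabla\phi(e_2+sW_k)\dd s+o(1)
 =\lambda\beta_kA(W_k)\otimes W_k^\perp+o(1).
\]
Here $\perp$ denotes counterclockwise rotation by $\pi/2$. Indeed, the component of
the integral along $W_k$ vanishes, and
\[
 \beta_k=\frac{W_k\cdot e_1}{|W_k|^2}\int_\R
 \frac{|\phi'(|e_2+sW_k|)|}{|e_2+sW_k|}\dd s.
\]
This is a positive continuous function of $W_k$ on the compact set
$\{W\cdot e_1\ge c_*,\ |W|\le2\}$, so $\beta_k\asymp1$.

Since $|I_k'|=o(\tau)$, the vector $Y=(\xi,\tau\dot\xi)$ undergoes on $I_k$ a free
flight, a kick and another free flight, up to an error $o(1)|Y|$. Its transfer
matrix is
\[
 \mathbf T_k=\mathbf S
 \begin{pmatrix}I&0\\ \lambda\beta_kA(W_k)\otimes W_k^\perp&I\end{pmatrix}
 \mathbf S+o(1),\qquad
 \mathbf S=\begin{pmatrix}I&\frac12I\\0&I\end{pmatrix}.
\]
Thus $\mathbf T_k=\lambda\,\mathbf p_k\otimes\mathbf q_k+\mathbf E_k$ with
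$|\mathbf E_k|\le3$ for large $r$, where
\[
 \mathbf p_k=\beta_k\big(\tfrac12A(W_k),A(W_k)\big),\qquad
 \mathbf q_k=\big(W_k^\perp,\tfrac12W_k^\perp\big).
\]
By \eqref{margin}, $|\mathbf p_k|,|\mathbf q_k|\le C_1$ and
$|\mathbf q_{k+1}\cdot\mathbf p_k|\ge c_1$, with constants independent of $\lambda$.
This is where the two directions are used. Put $c_2=c_1/(2C_1)$. If
$|\mathbf q_k\cdot Y|\ge c_2|Y|$, then
\[
 |\mathbf q_{k+1}\cdot\mathbf T_kY|\ge(\lambda c_1-3C_1/c_2)|\mathbf q_k\cdot Y|,
 \qquad|\mathbf T_kY|\le(\lambda C_1+3/c_2)|\mathbf q_k\cdot Y|.
\]
For $\lambda$ large we get $|\mathbf q_{k+1}\cdot\mathbf T_kY|\ge c_2|\mathbf T_kY|$ and
$|\mathbf T_kY|\ge2|Y|$. (For $k=n$, set $\mathbf q_{n+1}=\mathbf q_{n-1}$.) Starting
from $Y=\mathbf q_1$, we conclude that $|D\Psi|\ge\tau2^n$ at the target.

\subsection{Conclusion}
Let $\Phi_s$ be the flow of the rescaled system from time $0$. Near $(0,b)$, its
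Lipschitz constant is at most $L:=r^CL_*(t_r)$ for $s\le T$. The vector field is
locally Lipschitz, with continuous divergence $-\operatorname{tr}\mathbf D$. Apply
the Cauchy--Schwarz inequality and Lemma~\ref{lem:transit} with
$g=\psi^2\mathbf 1_{[0,2T]}$. Along the target this gives
\[
 \int_0^T\operatorname{tr}\mathbf D\dd t\le C\max_j\int_0^T\psi(d_j)|w_j|\dd t
 \le C\Big(\int_0^{2T}(\eps+y)^{-2\alpha}\dd y\Big)^{1/2}
 =o(\eps^{-\alpha/2})=o(n).
\]
By Liouville's formula, $\det D\Phi_{T-\ell}\ge e^{-o(n)}$ almost everywhere near
$(0,b)$. The phase space has dimension four, so
$|(D\Phi_{T-\ell})^{-1}|\le L^3e^{o(n)}$ there. From
$D\Psi=D\Phi_T(D\Phi_{T-\ell})^{-1}$ and the continuity of $D\Psi$, we obtain
$\tau2^n\le L^4e^{o(n)}$. Since $n\asymp t_r^{\gamma/2}$ by \eqref{tr}, this proves
\eqref{lower}.\qed

\section{Mean-Field Limit for the Stochastic Model}\label{sec:stoch}

We prove Theorem~\ref{thm:stoch} by synchronous coupling \cite{Sz}. Lift positions
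to $\R^d$, and let
\begin{equation}\label{SDE}
 \mathrm d\bar x_i=\bar v_i\dd t,\qquad
 \mathrm d\bar v_i=F(f_t)(\bar x_i,\bar v_i)\dd t
 +\sqrt{2h(\phi*\rho(\bar x_i))}\dd W_i,
\end{equation}
with the same initial data as \eqref{SNVA}. These processes are independent with
law $f_t$. Put
\[
 \xi_i=x_i-\bar x_i,\qquad\eta_i=v_i-\bar v_i,\qquad
 Y^2=\frac1N\sum_i(|\xi_i|^2+|\eta_i|^2).
\]
By exchangeability and the variance formula for independent samples, it suffices
to prove $\E Y(t)^2\le C/N$.

\subsection{The stopping time}
Define
\[
 a_i=1+|\bar v_i|^{p-1},\qquad
 \Gamma_i(t)=\exp\Big(\beta\int_0^ta_i\dd s\Big),\qquad\beta=\frac{c_0}{8T}.
\]
Jensen's inequality and \eqref{hyp} give $\E\Gamma_i(T)^8\le C$. In \eqref{SDE} the
velocity drift is bounded by $Ca_i$ and the noise coefficient is bounded. So
$\sup_{[0,T]}a_i$ has finite moments of all orders.

With $\mathsf r_i$ as in \eqref{residual}, put
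\[
 r_i=|\mathsf r_i|+\Big|\frac1N\sum_j\phi(\bar x_j-\bar x_i)-\phi*\rho(\bar x_i)\Big|.
\]
The Marcinkiewicz--Zygmund inequality, applied conditionally on
$(\bar x_i,\bar v_i)$, gives $\E r_i^{12}\le CN^{-6}$. Finally, let
\[
 \Xi(t)=\frac1N\sum_i\Big(\sup_{[0,t]}a_i^{12}+\Gamma_i(t)^2\Big),\qquad
 K=1+\E\,\Xi(T),
\]
and let $\tau$ be the first time at which $\Xi\ge K$ or $\max_i|\eta_i|\ge1$. The
number $K$ does not depend on $N$. The summands of $\Xi(T)$ are independent and have
finite fourth moments, so
\begin{equation}\label{bad}
 \mathbb P(\Xi(T)\ge K)\le CN^{-2}.
\end{equation}

\subsection{The estimate before the stopping time}
Write $\mathrm d\eta_i=b_i\dd t+\sigma_i\dd W_i$. Then
\[
 b_i=\frac1N\sum_jQ_{ij}(\eta_j-\eta_i)
 +\frac1N\sum_j\big(\phi(x_j-x_i)-\phi(\bar x_j-\bar x_i)\big)A(\bar v_j-\bar v_i)
 +\mathsf r_i,
\]
where $Q_{ij}\ge0$ is $\phi(x_j-x_i)$ times an average of $DA$. For $t<\tau$ we have
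$|Q_{ij}|\le C(a_i+a_j)$ and $\frac1N\sum_ja_j^2\le K$. Also $h(\phi*\rho)$ is bounded
below by \eqref{hyp}. Discarding $-\eta_i\cdot Q_{ij}\eta_i$, we obtain
\[
 \eta_i\cdot b_i\le C_2a_i|\eta_i|(|\xi_i|+Y)+|\eta_i|r_i,\qquad
 |\sigma_i|\le C(|\xi_i|+Y+r_i).
\]
Choose $M\ge\max\{1,C_2/\beta\}$ and put $E_i=M^2|\xi_i|^2+|\eta_i|^2$. Then
$2C_2a_i|\eta_i||\xi_i|\le\beta a_iE_i$, and this term is cancelled by the derivative
of $\Gamma_i^{-1}$. By It\^o's formula, $U_i=E_i/\Gamma_i$ satisfies
\[
 \mathrm dU_i\le C(U_i+a_i^2Y^2+r_i^2)\dd t+\mathrm d\mathcal M_i,\qquad
 \mathrm d\langle\mathcal M_i\rangle\le CU_i(U_i+Y^2+r_i^2)\dd t,
\]
where $\mathcal M_i$ is a local martingale.

Let $Z=\frac1N\sum_iU_i^6$. For $t<\tau$, H\"older's inequality gives
\begin{equation}\label{YZ}
 Y^2\le\frac1N\sum_i\Gamma_iU_i\le\sqrt K\,Z^{1/6}.
\end{equation}
By It\^o's formula and Young's inequality, the drift of $Z$ is at most
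\[
 \frac CN\sum_i\big(U_i^6+a_i^{12}Y^{12}+r_i^{12}\big)\le CZ+\frac CN\sum_ir_i^{12}.
\]
Up to time $\tau\wedge T$ the processes $\xi_i,\eta_i,\sigma_i$ are bounded, so the
stopped martingale terms have mean zero. Since $Z(0)=0$, Gr\"onwall's inequality
yields
\begin{equation}\label{Z}
 \E Z(t\wedge\tau)\le CN^{-6},\qquad t\le T.
\end{equation}

\subsection{Removing the stopping time}
If $\tau\le T$ and $\Xi(T)<K$, then $|\eta_i(\tau)|=1$ for some $i$, while
$\Gamma_i(\tau)^2\le KN$. Hence $Z(\tau)\ge K^{-3}N^{-4}$. From \eqref{bad} and
\eqref{Z} we get $\mathbb P(\tau\le T)\le CN^{-2}$.

Alignment dissipates $e=\frac1N\sum_i|v_i|^2$. So the drift of $e$ is at most $C$,
and its quadratic variation is at most $Ce\dd t$. Consequently $\E e^2\le C$, and
$\E Y^4\le C$ on $[0,T]$. By \eqref{YZ} and \eqref{Z},
\[
 \E Y(t)^2\le\sqrt K\big(\E Z(t\wedge\tau)\big)^{1/6}
 +\big(\E Y(t)^4\big)^{1/2}\,\mathbb P(\tau\le T)^{1/2}\le\frac CN.
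\]
This proves Theorem~\ref{thm:stoch}.\qed

\section{Proofs of the Key Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:consensus}}
Put
\[
 k=\int\mathsf d\dd\pi',\qquad\bar k=\int k\dd\pi,\qquad
 P=\int k|\eta|^2\dd\pi,\qquad
 \mathcal D=\iint\mathsf d\,|\eta-\eta'|^2\dd\pi\dd\pi'.
\]
The triangle inequality gives $\mathsf d\le k+k'$ and $\bar k\le2k$ pointwise. By
symmetry, $\frac{\mathrm d}{\mathrm dt}\|\eta\|_2^2\le-\Lambda^{-1}\mathcal D$. So, with
$E=\|\eta(s)\|_2^2$, we have $\|\eta(t)\|_2^2\le E$ and
$\int_s^t\mathcal D\le\Lambda E$. Next,
\[
 2P=\mathcal D+2\iint\mathsf d\,\eta\cdot\eta'
 \le\mathcal D+4\|\eta\|_1\int k|\eta|
 \le\mathcal D+4\sqrt{E\bar kP}.
\]
Hence $P\le\mathcal D+4\bar kE\le\mathcal D+8kE$. Since
$2\eta\cdot Q(\eta'-\eta)\le\eta'\cdot Q\eta'-\eta\cdot Q\eta$, we get the pointwise bound
\[
 \partial_t|\eta|^2\le\Lambda(kE+P)-\Lambda^{-1}k|\eta|^2
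 \le\Lambda^{-1}k\big(9\Lambda^2E-|\eta|^2\big)+\Lambda\mathcal D.
\]
Therefore $|\eta(t)|^2\le|\eta(s)|^2+10\Lambda^2E$, which proves the case $q=\infty$.
The adjoint propagator belongs to the equation with time-reversed coefficients,
which satisfies the same assumptions. Duality gives $q=1$, and interpolation gives
the remaining cases.\qed

\subsection{Proof of Lemma~\ref{lem:transit}}
Let $G(y)=\int_0^yg(|r|)\dd r$, so that $|G|\le\|g\|_{L^1}$. For each coordinate $x^l$,
\[
 \int_Ig(|x|)(\dot x^l)^2\le\int_Ig(|x^l|)(\dot x^l)^2
 =\big[G(x^l)\dot x^l\big]_{\partial I}-\int_IG(x^l)\ddot x^l.
\]
Now sum over $l$.\qed

\subsection{Proof of Lemma~\ref{lem:cross}}
We use one heavy atom and two light ones, which slowly turn the velocity of the
target. A characteristic that leaves the heavy atom late falls behind the target,
in the direction in which the target is then moving. After the target has turned
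through a right angle, a small angular correction makes up this lag. We arrange
for that direction to occur twice.

Identify $\R^2$ with $\mathbb C$, and put $\kappa=p-3>0$. The masses are $m_1=m^2$,
$m_2=m$ and $m_0=1-m_1-m_2$. Constants depend only on $p$, and $o(1)$ refers to
$m\to0$. Let $v_0(0)=0$ and change variables by
\[
 t=\frac{e^{(p-2)s}-1}{p-2},\qquad v=v_0+e^{-s}u.
\]
In this proof a prime denotes $\mathrm d/\mathrm ds$. Every characteristic from $x=0$,
including the atoms $u_1,u_2$, satisfies
\begin{equation}\label{ueq}
 u'=u-A(u)+\sum_{j=1,2}m_j\big[A(u)+A(u_j-u)-A(u_j)\big],\qquad
 x-x_0=\int_0^se^{\kappa\bar s}u(\bar s)\dd\bar s.
\end{equation}
Since $p>3$, we have $A\in C^2$. On bounded sets the $j$-th bracket is therefore
$O(|u||u_j|)$, and it is bounded in $C^2$ as a function of $u$. In polar coordinates
$u=\rho e^{i\theta}$,
\begin{equation}\label{polar}
 \rho'=\rho-\rho^{p-1}+O(m\rho),\qquad
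 \theta'=\sum_{j=1,2}m_j\frac{\rho_j}\rho
 \big(|u-u_j|^{p-2}-\rho_j^{p-2}\big)\sin(\theta_j-\theta).
\end{equation}
All our orbits start in $\D$, so $\rho\le1+Cm$. Those starting on the unit circle
satisfy $\rho=1+O(m)$ for all $s$.

\medskip\noindent\textbf{Step 1: turning the target.}
The function $H(\vartheta)=(|1-e^{i\vartheta}|^{p-2}-1)\sin\vartheta$ is Lipschitz, odd,
and positive on $(\pi/3,\pi)$. Hence there are monotone solutions
\begin{align*}
 \dot\Theta_1&=H(\tfrac\pi2-\Theta_1),
 &\Theta_1(0)&=-\tfrac\pi{12},&\Theta_1(T_1)&=\tfrac\pi{12},\\
 \dot\Theta_2&=-H(\Theta_2+\tfrac{7\pi}8),
 &\Theta_2(0)&=\tfrac\pi{12},&\Theta_2(T_2)&=-\tfrac\pi2.
\end{align*}
Put $s_*=T_1/m^2$ and $S=s_*+T_2/m$, and let $T$ correspond to $S$.

Take $u_1(0)=i$ and $b=e^{-i\pi/12}$, and denote the orbit of $b$ by $u_b$. Choose
$u_2(0)\in\D$ such that $u_2(s_*)=\frac12e^{-7\pi i/8}$. This is possible by homotopy
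invariance of the degree, because $|u_2(s)|>\frac12$ for all $s$ when $|u_2(0)|=1$.
By \eqref{polar},
\[
 \rho_2(s)\le e^{-(s_*-s)/4}\quad(s\le s_*),\qquad
 |\rho_2(s)-1|\le Cm+Ce^{-c(s-s_*)}\quad(s\ge s_*).
\]
On $[0,s_*]$ we get $\theta_1=\frac\pi2+O(m)$ and
$\theta_b'=m^2H(\frac\pi2-\theta_b)+O(m^3+m\rho_2)$. On $[s_*,S]$ we get
$\theta_2=-\frac{7\pi}8+O(m)$, and both $\theta_b$ and $\theta_1$ solve
$\theta'=-mH(\theta+\frac{7\pi}8)+O(m^2+m|\rho_2-1|)$. The errors have integral
$O(m)$. Thus
\[
 \theta_b(\tau/m^2)=\Theta_1(\tau)+O(m),\qquad
 \theta_b(s_*+\tau/m)=\Theta_2(\tau)+O(m)
\]
for $\tau\in[0,T_1]$ and $\tau\in[0,T_2]$, respectively.

The limits of $\theta_b(S),\theta_1(S),\theta_2(S)$ are distinct on the circle, since
they are images of distinct points under the flow of the second equation. For
these three orbits, \eqref{ueq} gives
$e^{-\kappa S}(x-x_0)=\kappa^{-1}e^{i\theta(S)}+o(1)$ at time $T$. This proves (i).

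\medskip\noindent\textbf{Step 2: an attracting convex curve.}
This step is the usual graph argument for slow manifolds; compare \cite{F}. Define
$\rho_*<1$ by $(p-1)\rho_*^{p-2}-1=\kappa+\frac34$. We have $\rho'>0$ for
$0<\rho\le\rho_*$. On the forward invariant annulus $\rho_*\le\rho\le1+Cm$, write
\eqref{polar} as $\rho'=P$, $\theta'=\Theta$. Both $P-\rho+\rho^{p-1}$ and $\Theta$ are
$O(m)$ in $C^2$, and $\kappa+\frac23\le-P_\rho\le\kappa+\frac43$.

A graph $\rho=\mathsf R(s,\theta)$ transported by the flow satisfies
$\mathsf R_s+\Theta\mathsf R_\theta=P$. As long as
$|\mathsf R_\theta|,|\mathsf R_{\theta\theta}|\le1$, we have along orbits
\[
 (\mathsf R_\theta)'=P_\rho\mathsf R_\theta+O(m),\qquad
 (\mathsf R_{\theta\theta})'=P_\rho\mathsf R_{\theta\theta}
 +P_{\rho\rho}\mathsf R_\theta^2+O(m).
\]
So a circle $\{\rho=\mathrm{const}\}$ in the annulus remains a graph at all later
times, with $\mathsf R_\theta,\mathsf R_{\theta\theta}=O(m)$. From now on $\mathsf R$
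describes the image of the initial unit circle. This curve is convex and contains
$u_b(s)$.

\medskip\noindent\textbf{Step 3: late characteristics.}
Define the intervals
\[
 J_1=m^{-2}\{\tau\in[0,T_1]:|\Theta_1|\le\tfrac\pi{24}\},\qquad
 J_2=s_*+m^{-1}\{\tau\in[0,T_2]:|\Theta_2|\le\tfrac\pi{24}\}.
\]
Let $s_0\in J_1\cup J_2$ and $\Delta=S-s_0$. Then $s_0\ge c/m^2$, while
$\Delta\asymp m^{-2}$ on $J_1$ and $\Delta\asymp m^{-1}$ on $J_2$. Let $\rho^0$ solve
$\rho'=\rho-\rho^{p-1}$ with $\rho^0(0)=\rho_*$, and put
\[
 z=\int_\R e^{\kappa s}\big(1-\rho^0(s)\big)\dd s\in(0,\infty).
\]
For $\zeta\in[\kappa z/2,2\kappa z]$, let $u_a$ be the orbit determined by
\[
 \rho_a(s_0)=\rho_*,\qquad\vartheta(S)=\zeta e^{-\kappa\Delta},\qquad
 \text{where }\vartheta:=\theta_a-\theta_b.
\]
By the graph property of Step 2, this orbit exists, is unique, and depends
continuously on $(\zeta,s_0)$. It extends backward to $s=0$, with $u_a(0)\in\D$.

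For $s\ge s_0$ put $\varrho=\mathsf R(s,\theta_a)-\rho_a$. Then
$\varrho(s_0)=1-\rho_*+O(m)$, and the equation for $\mathsf R$ gives
$\kappa+\frac12\le-\varrho'/\varrho\le\kappa+\frac32$. Hence
\begin{equation}\label{gap}
 ce^{-(\kappa+3/2)(s-s_0)}\le\varrho(s)\le Ce^{-(\kappa+1/2)(s-s_0)}.
\end{equation}
Moreover $|\rho_a-\rho_b|\le\varrho+Cm|\vartheta|$, so
$|\vartheta'|\le Cm(|\vartheta|+\varrho)$. Gr\"onwall's inequality, backward from $S$,
gives
\begin{equation}\label{angle}
 |\vartheta(s)-\vartheta(S)|\le\big(e^{Cm(S-s)}-1\big)\vartheta(S)
 +Cme^{-(\kappa+1/2)(s-s_0)}.
\end{equation}
It follows that, uniformly in $(\zeta,s_0)$ and locally uniformly in $s$,
\begin{equation}\label{ends}
\begin{aligned}
 (u_a-u_b)(s_0+s)&=(\rho^0(s)-1)e^{i\theta_b(s_0)}+o(1),&&s\in\R,\\
 e^{\kappa\Delta}(u_a-u_b)(S-s)&=\zeta+o(1),&&s\ge0.
\end{aligned}
\end{equation}
In the second line we used $ie^{i\theta_b(S)}\to1$.

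The function $e^{\kappa(s-s_0)}|u_a-u_b|$ is at most $Ce^{\kappa(s-s_0)}$ on $[0,s_0]$.
By \eqref{gap} and \eqref{angle}, it is at most
$C(e^{-(s-s_0)/2}+e^{-\kappa(S-s)/2})$ on $[s_0,S]$. We may therefore integrate
\eqref{ends} and obtain
\[
 e^{-\kappa s_0}\big(X_T(u_a(0))-X_T(b)\big)
 =\frac\zeta\kappa-ze^{i\theta_b(s_0)}+o(1).
\]
For small $m$, the real part is negative at $\zeta=\kappa z/2$ and positive at
$\zeta=2\kappa z$. The imaginary part has opposite signs at the two ends of each
$J_\iota$. Parametrize $\zeta$ by $y_1$ and $s_0\in J_\iota$ by $y_2$, affinely and with
the appropriate orientation, and put $a_\iota(y)=u_a(0)$. This proves (ii).

\medskip\noindent\textbf{Step 4: two directions.}
The relative velocity is $W=e^{-S}(u_a-u_b)(S)$. By \eqref{ends},
$W/|W|=e_1+o(1)$ and $|(u_a-u_b)(S)|\asymp e^{-\kappa\Delta}$. Let $\mathbf n$ be the
inner unit normal of the convex curve at $u_b(S)$. Convexity and the $C^2$ bound on
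$\mathsf R$ give
\[
 \tfrac12\varrho(S)\le\mathbf n\cdot(u_a-u_b)(S)\le\varrho(S)+C\vartheta(S)^2.
\]
By \eqref{gap},
\[
 ce^{-3\Delta/2}\le\mathbf n\cdot\frac W{|W|}
 \le C\big(e^{-\Delta/2}+e^{-\kappa\Delta}\big).
\]
The middle quantity is at most $e^{-c/m^2}$ for $s_0\in J_1$, and at least $e^{-C/m}$
for $s_0\in J_2$. For a sufficiently small fixed $m$, no $W_1(y)$ is parallel to any
$W_2(\bar y)$. This proves (iii).\qed

\end{document}
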